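# ABSOLUTE CONTINUITY OF MARKOV PROCESSES AND TIME REVERSAL

Claude

*Autonomous unpublished manuscript*

We determine which Markov processes are Girsanov transforms of symmetric ones. Every Markov process with an excessive measure has a canonical symmetric part. The portion of its law that is singular to this part is singular to every symmetric Markov process, and a test of Kakutani type locates it. We also classify all stationary Markov processes of finite entropy production: each arises from a unique Dirichlet form and a unique divergence-free martingale additive functional. No topology, stochastic equation, core or sector condition is assumed.

**1. Introduction and preliminaries.** Chen, Fitzsimmons, Takeda, Ying and Zhang [4], continuing work of Fukushima and Takeda [11] and Fitzsimmons [8], described the changes of measure that turn one symmetric Markov process into another. Their theory takes place inside a measure class on path space that is already known to contain a symmetric process. Here we answer the question that precedes it: *which Markov processes are absolutely continuous with respect to some symmetric Markov process?* These are the processes to which the calculus of Dirichlet forms can be carried by a change of measure.

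We begin with an outline of the results. Let $X$ be a Markov process with semigroup $(P_t)$, generator $L$ and $\sigma$-finite excessive measure $m$, and let $(\widehat P_t)$ be the dual semigroup. We show that

$$Q_t=\lim_{n\to\infty}\big[\tfrac12(P_{t/n}+\widehat P_{t/n})\big]^n$$

always exists and is a symmetric Markov semigroup (Theorem 2.1). Let $a_t(x)$ be the quantity defined in (1.4) below, which up to a factor of 2 is the squared Hellinger distance between the forward and backward transition probabilities from $x$. Put

$$A_n^T:=\sum_{k=0}^{n-1}a_{T/n}(X_{kT/n}).\tag{1.1}$$

Theorem 3.1 splits the space of paths on $[0,T]$ into two sets. On the first, $(A_n^T)$ is bounded in measure and the law of $X$ is absolutely continuous with respect to the law of $(Q_t)$. On the second, $A_n^T\to\infty$ and the law of $X$ is singular to *every* symmetric Markov law. Moreover, $X$ is locally equivalent to a symmetric Markov process if and only if it is locally equivalent to its own time reversal (Theorem 3.4). Hunt's hypothesis follows for these processes (Corollary 3.5).

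Now let $m$ be an invariant probability. Theorem 4.2 gives a bijection between the processes with $\liminf_{t\downarrow0}t^{-1}m(a_t)<\infty$ and the pairs $(\mathcal E,M)$ of the following kind. The first entry is an arbitrary conservative Dirichlet form on $L^2(m)$. The second is a divergence-free martingale additive functional of finite energy whose jump function $\beta$ is antisymmetric and bounded by 1. The process is the Girsanov transform of the symmetric process of $\mathcal E$ by $\mathrm{Exp}(M)$, and its reversal is the transform by $\mathrm{Exp}(-M)$. We also identify the full domain of $L$.

This class contains every stationary Markov process of finite *entropy production*, that is, of finite relative entropy per unit time with respect to its reversal. By Theorem 4.6 the entropy production equals

$$2\mu_{\langle M^c\rangle}(E)+\int\beta\log\frac{1+\beta}{1-\beta}\,d\sigma,\tag{1.2}$$

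where $\sigma$ is twice the jump measure of $\mathcal E$.

EXAMPLE 1.1. On the torus $\mathbb T^d$, with $n(x,y)$ the periodized $\alpha$-stable kernel, take

$$\mathcal E(u,u)=\tfrac12\int|\nabla u|^2dx+\tfrac12\iint(u(y)-u(x))^2n(x,y)\,dx\,dy.$$

Here $M$ amounts to a vector field $b\in L^2$ and an antisymmetric $\beta\in L^2(n\,dx\,dy)$ with $|\beta|\le1$, such that

$$\int b\cdot\nabla u\,dx+\iint(u(y)-u(x))\beta(x,y)n(x,y)\,dx\,dy=0,\qquad u\in H^1.$$

The generator is, in the weak sense,

$$Lu(x)=\tfrac12\Delta u(x)+b\cdot\nabla u(x)+\int(u(y)-u(x))(1+\beta(x,y))n(x,y)\,dy,$$

and the first term of (1.2) is $2\int|b|^2dx$.

The splitting of a generator into reversible and irreversible parts, and the two terms of (1.2), are classical for Markov chains and smooth elliptic diffusions [16]. Da Costa and Pavliotis [5] treat degenerate equations with locally Lipschitz coefficients, assuming that the reversal is a diffusion. Equations in Hilbert space are treated in [6, 18, 19]. In particular, Li, Zhao and Zhu [18] prove a lower bound for the entropy production from an assumed integration by parts formula, and obtain equality under further hypotheses on the reversed equation. Time reversal under a finite entropy condition relative to a given reversible process is studied in [3]. In these works the differential structure is part of the data. We recover it from the semigroup. Our formula is accordingly stated in terms of the intrinsic pair $(\mathcal E,M)$ rather than the coefficients of an equation.

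The opposite passage, from a divergence-free drift to a diffusion, was studied by Stannat [25] and, by way of Girsanov's theorem, by Fitzsimmons [9]. Our uniqueness argument in Proposition 4.4 is a nonlocal form of the truncation method used for $L^2$ drifts in [25, 27]. The view of martingale additive functionals as vector fields comes from Nakao [21]; see also [12]. Hellinger sums go back to Kakutani [17], and the estimates in Lemmas 3.2 and 3.3 are of a type familiar from the theory of contiguity [15, Chapter V]. Geometric means of path measures appear in [22], and arithmetic and geometric symmetrizations of finite chains are studied in [26].

We now fix the framework. Let $E$ be a standard Borel space with a $\sigma$-finite measure $m$. A *Markov semigroup on $(E,m)$* is a strongly continuous contraction semigroup $(P_t)$ on $L^2(m)$ such that $P_t$ and its adjoint $\widehat P_t$ are sub-Markovian. Every Borel right process with excessive measure $m$ provides one. The semigroup is *stationary* if $m(E)=1$ and $P_t1=\widehat P_t1=1$.

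Let $X_t$ be the coordinates on $\Omega_T:=E^{[0,T]}$, which carries the product $\sigma$-algebra. The *law* of $(P_t)$ is the family of $\sigma$-finite measures $\mathbf P^T$ on $\Omega_T$ given, for $0=t_0\le\dots\le t_k=T$ and $f_i\ge0$, by

$$\mathbf P^T\Big[\prod_{i=0}^kf_i(X_{t_i})\Big]=\int f_0\,P_{t_1-t_0}\big(f_1\cdots P_{t_k-t_{k-1}}f_k\big)\,dm.\tag{1.3}$$

Thus $\mathbf P^T$ describes the paths that are alive at time $T$. The reversal $r_T\omega:=\omega(T-\cdot)$ carries $\mathbf P^T$ to the law $\widehat{\mathbf P}^T$ of $(\widehat P_t)$. A *symmetric Markov law* is the law of a self-adjoint Markov semigroup on $(E,\nu)$, where $\nu$ is any $\sigma$-finite measure. Such a law is invariant under $r_T$.

Represent $P_t$ and $\widehat P_t$ by kernels, and complete these to probabilities $p_t(x,\cdot)$ and $\widehat p_t(x,\cdot)$ on $E_\Delta:=E\cup\{\Delta\}$. With $q_t:=\frac12(p_t+\widehat p_t)$, choose a jointly measurable $\beta_t$ with values in $[-1,1]$, and define $a_t$, by

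$$p_t=(1+\beta_t)q_t,\qquad\widehat p_t=(1-\beta_t)q_t,\qquad a_t(x):=\int_{E_\Delta}\beta_t(x,y)^2q_t(x,dy).\tag{1.4}$$

For probabilities $p,r$, let $h(p,r):=1-\int\sqrt{dp\,dr}$, and let $H(p\,|\,r)$ be the relative entropy. Then $\sqrt h$ is a metric, and

$$h(p_t,\widehat p_t)\le a_t\le2h(p_t,\widehat p_t),\qquad2h(p,r)\le H(p\,|\,r).\tag{1.5}$$

**Notation and conventions.** The inner product of $L^2(m)$ is $(\cdot,\cdot)$. A quadratic form and its symmetric bilinear form share a letter, so $\mathcal E(u)=\mathcal E(u,u)$. We write $b\mathcal F$ for the bounded elements of $\mathcal F$, and $\bar u(x,y):=u(y)-u(x)$. The shift is $\theta_t$, and $\mathrm{Exp}$ is the Doléans-Dade exponential. Boundedness and convergence *in measure*, for a $\sigma$-finite measure, refer to any equivalent finite measure.

**2. The symmetric part of a Markov semigroup.** Let $(P_t)$ be a Markov semigroup with generator $(L,D(L))$, and put $K_t:=\frac12(P_t+\widehat P_t)$. Consider the nonnegative quadratic forms

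$$\mathcal E^0(u):=-(Lu,u)\quad(u\in D(L)),\qquad\mathcal E^{(t)}(f):=t^{-1}(f-P_tf,f)=t^{-1}(f-K_tf,f).$$

The form $\mathcal E^0$ need not be closable: for uniform motion to the right on $]0,\infty[$ it is $u(0)^2/2$. We therefore relax it, setting

$$\mathcal E(f):=\inf\Big\{\liminf_n\mathcal E^0(u_n):u_n\in D(L),\ u_n\to f\text{ in }L^2(m)\Big\},\qquad\mathcal F:=\{\mathcal E<\infty\}.$$

THEOREM 2.1. (a) *As $t\downarrow0$, $\mathcal E^{(t)}$ converges to $\mathcal E$ in the sense of Mosco. That is, $\mathcal E(f)\le\liminf\mathcal E^{(t_n)}(f_n)$ whenever $t_n\to0$ and $f_n\to f$ weakly, and every $f$ is the strong limit of functions $f_t$ with $\mathcal E^{(t)}(f_t)\to\mathcal E(f)$.*

(b) *$(\mathcal E,\mathcal F)$ is a symmetric Dirichlet form on $L^2(m)$, and $D(L)\subset\mathcal F$.*

(c) *If $(Q_t)$ is its semigroup, then $K_\delta^k\to Q_t$ strongly as $\delta\to0$ and $k\delta\to t$.*

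We call $\mathcal E$, or $(Q_t)$, the *symmetric part* of $(P_t)$, and write $\mathbf Q^T$ for its law. By (a), $(\widehat P_t)$ has the same symmetric part.

PROOF. The relaxation of a nonnegative quadratic form is a closed quadratic form [24]. In particular it is weakly lower semicontinuous. Let $V_t:=t^{-1}\int_0^tP_s\,ds$, which maps $L^2(m)$ boundedly into $D(L)$. For $f\in D(L)$, the convexity of $\mathcal E^0$ gives

$$\mathcal E^0(V_tf)\le\frac1t\int_0^t\mathcal E^0(P_sf)\,ds=\frac{\|f\|_2^2-\|P_tf\|_2^2}{2t}=\mathcal E^{(t)}(f)-\frac{\|f-P_tf\|_2^2}{2t}.$$

By continuity,

$$\mathcal E^0(V_tf)\le\mathcal E^{(t)}(f),\qquad f\in L^2(m).\tag{2.1}$$

If $t_n\to0$ and $f_n\to f$ weakly, then $V_{t_n}f_n\to f$ weakly, because $V_{t_n}^*\to I$ strongly. So (2.1) gives the first half of (a). Since $\mathcal E^{(t)}(u)\to\mathcal E^0(u)$ for $u\in D(L)$, a diagonal argument gives the second half.

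Normal contractions decrease $\mathcal E^{(t)}$, as $K_t$ is symmetric and sub-Markovian. By (a) they decrease $\mathcal E$. Also $\mathcal E\le\mathcal E^0$ on the dense subspace $D(L)$. This proves (b).

Mosco convergence implies that the resolvents of $(K_\delta-I)/\delta$ converge strongly to the resolvent of $\mathcal E$ [20, Theorem 2.4.1]. The Trotter–Kato theorem for powers of contractions [7, Theorem 1.6.5] now yields (c). □

Fix a function $g$ with $0<g\le1$ and $m(g)\le1$, and put $G:=g(X_0)g(X_T)$. Given $n$, let $\delta:=T/n$. We call $(X_0,X_\delta,\dots,X_T)$ the *skeleton*, and write

$$\mathbf Q_n^T:=m(dx_0)\,q_\delta(x_0,dx_1)\cdots q_\delta(x_{n-1},dx_n)\quad\text{on }E^{n+1}.$$

Let $\mathcal C_T$ be the algebra of sets $C=\{(X_{t_1},\dots,X_{t_j})\in D\}$, where $D$ is a finite disjoint union of measurable rectangles. Fix such a representation of $C$, and define $C_n$ by replacing each $t_i$ with $\delta\lfloor t_i/\delta\rfloor$.

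LEMMA 2.2. *For $C\in\mathcal C_T$, we have $\mathbf P^T[G;C\triangle C_n]\to0$ and $\mathbf Q_n^T[G;C_n]\to\mathbf Q^T[G;C]$.*

PROOF. For measurable $B\subset E$, strong continuity gives

$$\mathbf P^T[G;X_s\in B,X_t\notin B]=\big(g,P_s1_BP_{t-s}1_{B^c}P_{T-t}g\big)\to0\qquad(s\uparrow t).$$

This proves the first assertion. For a rectangle, $\mathbf Q_n^T[G;C_n]$ has the form $(g,K_\delta^{k_0}1_{B_1}K_\delta^{k_1}\cdots1_{B_j}K_\delta^{k_j}g)$, so the second follows from Theorem 2.1(c). □

We shall also use the standard regular representation of an arbitrary Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E,m)$. Choose a sequence $(u_i)$ in $b\mathcal F$ that is dense in $\mathcal F$. It is dense in $L^2(m)$, so off a null set the map $\iota=(u_i)$ is injective and nowhere zero, with values in a compact product of intervals. Let $E'$ be the support of $\iota_*m$ with the origin removed. The polynomials in the coordinates without constant term are dense both in $\mathcal F$ and in the continuous functions on $E'$ vanishing at infinity. The form is therefore regular on $E'$ and has a Hunt process there [10]. We identify $E$ and $E'$ modulo null sets, which does not affect the laws (1.3). If $1\in\mathcal F$, we include it among the $u_i$, and then $E'$ is compact.

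**3. Absolute continuity with respect to symmetric processes.** In this section $(P_t)$ is an arbitrary Markov semigroup on $(E,m)$. Fix $T>0$, and use the Lebesgue decomposition to split $\Omega_T$ into disjoint sets $\Omega^a,\Omega^s$ with

$$1_{\Omega^a}\mathbf P^T\ll\mathbf Q^T,\qquad\mathbf Q^T(\Omega^s)=0.$$

THEOREM 3.1. (a) *The sums $A_n^T$ of (1.1) are bounded in $\mathbf P^T$-measure on $\Omega^a$ and tend to infinity in $\mathbf P^T$-measure on $\Omega^s$.*

(b) *$1_{\Omega^s}\mathbf P^T$ is singular to $\mathbf R^T$ for every symmetric Markov law $\mathbf R$.*

*In particular, the following are equivalent:*

(i) *$\mathbf P^T\ll\mathbf R^T$ for some symmetric Markov law $\mathbf R$;*

(ii) *some subsequence of $(A_n^T)$ is bounded in $\mathbf P^T$-measure;*

(iii) *$\mathbf P^T\ll\mathbf Q^T$.*

The proof rests on two lemmas. We write $\delta=T/n$ and $\xi_k=X_{k\delta}$.

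LEMMA 3.2. *If $1_B\mathbf P^T\ll\mathbf R^T$ for a symmetric Markov law $\mathbf R$, then $(A_n^T)$ is bounded in $\mathbf P^T$-measure on $B$.*

PROOF. Let $\nu$ be the symmetry measure of $\mathbf R$, and let $\rho_\delta$ be any version of its transition kernel, completed on $E_\Delta$. Put

$$\eta(x):=h(p_\delta(x,\cdot),\rho_\delta(x,\cdot)),\qquad\widehat\eta(x):=h(\widehat p_\delta(x,\cdot),\rho_\delta(x,\cdot)).$$

By (1.5) and the triangle inequality, $a_\delta\le4(\eta+\widehat\eta)$.

Consider the finite measures $\mathbf P':=g(X_0)\mathbf P^T$ and $\mathbf R':=g'(X_0)\mathbf R^T$, where $g'>0$ is $\nu$-integrable. Let $w$ be the density, with respect to $gm$, of the absolutely continuous part of $g'\nu$. Let $\ell(x,\cdot)$ be the density, with respect to $p_\delta(x,\cdot)$, of the absolutely continuous part of $\rho_\delta(x,\cdot)$, chosen jointly measurable. Set $\Gamma_n:=\prod_{k<n}\ell(\xi_k,\xi_{k+1})$. Since $\int_E\sqrt{\ell(x,y)}\,p_\delta(x,dy)\le e^{-\eta(x)}$, successive integration gives

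$$\mathbf P'\Big[\Gamma_n^{1/2}\exp\sum_{k<n}\eta(\xi_k)\Big]\le1.\tag{3.1}$$

On the $\sigma$-algebra of the skeleton, $w(X_0)\Gamma_n$ is the density of the $\mathbf P'$-absolutely continuous part of $\mathbf R'$. Hence $\{w(X_0)\Gamma_n<c\}$ differs by a $\mathbf P'$-null set from a set of $\mathbf R'$-measure at most $c$. Since $1_B\mathbf P'\ll\mathbf R'$, it follows that

$$\lim_{c\downarrow0}\sup_n\mathbf P'\big(B\cap\{w(X_0)\Gamma_n<c\}\big)=0.$$

As $w$ is finite, $1/\Gamma_n$ is bounded in measure on $B$. By (3.1), so is $\sum_{k<n}\eta(\xi_k)$.

Because $\mathbf R^T$ is invariant under reversal, we also have $1_{r_TB}\widehat{\mathbf P}^T\ll\mathbf R^T$. The same argument shows that $\sum_{k<n}\widehat\eta(\xi_k)$ is bounded in $\widehat{\mathbf P}^T$-measure on $r_TB$. Reversing once more, $\sum_{k=1}^n\widehat\eta(\xi_k)$ is bounded in $\mathbf P^T$-measure on $B$. Since $\widehat\eta\le1$, the lemma follows. □

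LEMMA 3.3. *If $\mathbf Q^T(B)=0$, then $A_n^T\to\infty$ in $\mathbf P^T$-measure on $B$.*

PROOF. Under $\mathbf P^T$ the skeleton has density $\Lambda_n:=\prod_{k<n}(1+\beta_\delta(\xi_k,\xi_{k+1}))$ with respect to $\mathbf Q_n^T$. As $\int_{E_\Delta}\beta_\delta(x,y)q_\delta(x,dy)=0$, we have

$$\int_E(1+\beta_\delta(x,y))^2q_\delta(x,dy)\le1+a_\delta(x)\le e^{a_\delta(x)}.$$

Therefore $\mathbf Q_n^T[G\Lambda_n^2e^{-A_n^T}]\le1$. By the Cauchy–Schwarz inequality, for $C\in\mathcal C_T$ and $c>0$,

$$\mathbf P^T[G;C_n\cap\{A_n^T\le c\}]\le e^{c/2}\,\mathbf Q_n^T[G;C_n]^{1/2}.$$

Given $\varepsilon>0$, choose $C$ with $(\mathbf P^T+\mathbf Q^T)[G;B\triangle C]<\varepsilon$. Lemma 2.2 yields

$$\limsup_n\mathbf P^T[G;B\cap\{A_n^T\le c\}]\le\varepsilon+e^{c/2}\sqrt\varepsilon.$$

Let $\varepsilon\downarrow0$. □

PROOF OF THEOREM 3.1. For (a), apply Lemma 3.2 to $\Omega^a$ and $\mathbf Q$, and Lemma 3.3 to $\Omega^s$. If (b) failed, there would be a set $B\subset\Omega^s$ with $\mathbf P^T(B)>0$ and $1_B\mathbf P^T\ll\mathbf R^T$. The two lemmas would then contradict each other. Finally, each of (i)–(iii) says that $\mathbf P^T(\Omega^s)=0$. □

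We turn to equivalence. If $(P_t)$ is stationary, then $1\in\mathcal F$ and $\mathcal E(1)=0$, so $(Q_t)$ is stationary too. In that case $\mathbb Q$ denotes the law of the Hunt process of $\mathcal E$ started from $m$. We write $\mathbb E$ for its expectation and keep the letter $X$ for the coordinate process.

THEOREM 3.4. (a) *There is a symmetric Markov law $\mathbf R$ with $\mathbf P^T\sim\mathbf R^T$ for all $T$ if and only if $\mathbf P^T\sim\widehat{\mathbf P}^T$ for all $T$.*

*Suppose that this condition holds and that $(P_t)$ is stationary. Then:*

(b) *$\mathbf P^T\sim\mathbf Q^T$ for all $T$.*

(c) *There is a $\mathbb Q$-local martingale $M$ such that, for all $T$,*

$$\frac{d\mathbf P^T}{d\mathbf Q^T}=\mathrm{Exp}(M)_T,\qquad\frac{d\widehat{\mathbf P}^T}{d\mathbf Q^T}=\mathrm{Exp}(-M)_T.$$

PROOF. (a) Necessity follows by reversal. For sufficiency, let $D_t:=d\widehat{\mathbf P}^t/d\mathbf P^t$. For $F'\ge0$ on $\Omega_t$, let $\Pi F'$ be the $m$-density of the image of $F'\mathbf P^t$ under $X_0$. The Markov property reads

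$$\mathbf P^{s+t}[F\cdot F'\circ\theta_s]=\mathbf P^s[F\cdot\Pi F'(X_s)],\qquad F\ge0\text{ on }\Omega_s.$$

The same holds for $\widehat{\mathbf P}$, with $\widehat\Pi F'=\Pi(D_tF')$. Hence $D_{s+t}=D_s\cdot D_t\circ\theta_s$ almost everywhere.

It follows that $S_tf:=\Pi(D_t^{1/2}f(X_t))$ is a semigroup whose law is $\mathbf S^t:=D_t^{1/2}\mathbf P^t\sim\mathbf P^t$. Since $\mathbf S^t$ is the geometric mean of $\mathbf P^t$ and $\widehat{\mathbf P}^t$, it is invariant under reversal and dominated by their average. Thus $S_t$ is self-adjoint, and $0\le S_tf\le K_tf$ for $f\ge0$.

It remains to check strong continuity. As $t\downarrow0$, the nonnegative definite contractions $S_t=S_{t/2}^2$ increase strongly to an orthogonal projection $S_{0+}$, and $S_t=S_{0+}S_t$. As $0\le S_{0+}f\le f$ for $f\ge0$, this projection is multiplication by an indicator $1_{E_0}$. Off $E_0$ we have $S_t1=0$, and hence $P_t1=0$, for all $t>0$. The strong continuity of $(P_t)$ forces $m(E\setminus E_0)=0$.

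(b) By (a) and Theorem 3.1, $\mathbf P^T\ll\mathbf Q^T$. For the converse, let $\mathsf P_n,\widehat{\mathsf P}_n,\mathsf Q_n$ be the laws of the stationary chains $(\xi_k)_{k\ge0}$ with kernels $p_\delta,\widehat p_\delta,q_\delta$. Put

$$\Lambda_j:=\prod_{k<j}(1+\beta_\delta(\xi_k,\xi_{k+1})),\qquad\widehat\Lambda_j:=\prod_{k<j}(1-\beta_\delta(\xi_k,\xi_{k+1})),\qquad Y_j:=\Lambda_j\widehat\Lambda_j.$$

The sequence $Y_j$ decreases and lies in $[0,1]$. We have $\mathsf P_n(\Lambda_j<c)\le c$ and $\widehat{\mathsf P}_n(\widehat\Lambda_j<c\Lambda_j)\le c$. For each fixed integer $i$, the relation $\mathbf P^{iT}\ll\widehat{\mathbf P}^{iT}$ therefore shows that $1/Y_{in}$ is bounded in $\mathsf P_n$-probability as $n$ varies.

Let $N$ be an independent geometric time, which is at least $k$ with probability $s^k$, where $s:=e^{-1/n}$. Since $N/n$ is tight,

$$\lim_{\varepsilon\downarrow0}\inf_n\mathsf P_n[Y_N^\varepsilon]=1.\tag{3.2}$$

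We transfer (3.2) to $\mathsf Q_n$ by the resolvent comparison of [1]. The measure $m(dx)q_\delta(x,dy)$ is symmetric and $\beta_\delta$ is antisymmetric. So if $U$ is the operator with kernel $(1-\beta_\delta^2)^\varepsilon p_\delta$, then $U':=\frac12(U+U^*)$ has kernel $(1-\beta_\delta^2)^\varepsilon q_\delta$. For $u:=(I-sU)^{-1}1$ we have $((I-sU')u,u)=(1,u)$, and thus

$$(1,u)=2(1,u)-((I-sU')u,u)\le(1,(I-sU')^{-1}1).$$

Multiplied by $1-s$, this says that $\mathsf P_n[Y_N^\varepsilon]\le\mathsf Q_n[Y_N^\varepsilon]$.

The event $\{N\ge n\}$ has probability $1/e$, so $\mathsf Q_n[1-Y_n^\varepsilon]\le e\,\mathsf Q_n[1-Y_N^\varepsilon]$. By (3.2), $1/Y_n$ is bounded in $\mathsf Q_n$-probability. So is $1/\Lambda_n$, since $\Lambda_n\widehat\Lambda_n=Y_n$ and $\mathsf Q_n[\widehat\Lambda_n]=1$. Thus for each $\gamma>0$ there is $c>0$ such that $\mathsf Q_n(C_n)\le\gamma+c^{-1}\mathsf P_n(C_n)$ for all $n$ and all $C\in\mathcal C_T$. Lemma 2.2 with $g=1$ gives

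$$\mathbf Q^T(C)\le\gamma+c^{-1}\mathbf P^T(C).$$

This extends to all measurable $C$, and proves (b).

(c) Let $Z,\widehat Z$ be the càdlàg density martingales. They are strictly positive and start at 1, so $Z=\mathrm{Exp}(M)$ and $\widehat Z=\mathrm{Exp}(\widehat M)$ for local martingales $M,\widehat M$. They are multiplicative, as in (a). Put $\vartheta:=\frac12\log(Z/\widehat Z)$ and, for $n$ a power of 2,

$$W^n:=\prod_{k<n}\tfrac12(Z_\delta+\widehat Z_\delta)\circ\theta_{k\delta}=(Z_T\widehat Z_T)^{1/2}\prod_{k<n}\cosh(\vartheta_{(k+1)\delta}-\vartheta_{k\delta}).$$

Under $W^n\mathbb Q$ the skeleton has law $\mathbf Q_n^T$. Since $\vartheta$ is a semimartingale and $\log\cosh x=x^2/2+o(x^2)$, it follows from [14, Theorem 3.3.1] that $W^n$ converges in probability to

$$W_T:=(Z_T\widehat Z_T)^{1/2}e^{\langle\vartheta^c\rangle_T/2}\prod_{t\le T}\cosh\Delta\vartheta_t=\mathrm{Exp}\big(\tfrac12(M+\widehat M)\big)_T.$$

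The last equality is a consequence of the Doléans-Dade formula. By Fatou's lemma and Lemma 2.2, $\mathbb E[W_T;C]\le\mathbb Q(C)$ for every $C\in\mathcal C_T$ involving only dyadic multiples of $T$. Hence $W_T\le1$, for each $T$. A nonnegative local martingale that starts at 1 and is bounded by 1 is constant. Therefore $\widehat M=-M$. □

Hunt's hypothesis, in its form relative to $m$, holds under the sector condition [23] and is preserved by absolutely continuous changes of measure [13]. Theorem 3.1 yields a sufficient condition involving only the process itself.

COROLLARY 3.5. *Let $X$ be a Borel right process on a Lusin space, with excessive measure $m$. Suppose that for each $T$ some subsequence of $(A_n^T)$ is bounded in $\mathbf P^T$-measure. This holds, for instance, if $\mathbf P^T\sim\widehat{\mathbf P}^T$ for all $T$. Then every semipolar set is $m$-polar.*

PROOF. A semipolar set is covered by countably many nearly Borel sets, each visited only finitely often in bounded time intervals [2, Section II.3]. So it suffices to show that a Borel set $B$ with this property, for the initial measure $m$, is not visited at positive times.

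Choose countably many 1-potentials $u_i$ of bounded Borel functions in $L^2(m)$, such that $u=(u_i)$ separates the points of $E$. Then $u(B)$ is Borel and $u(X_t)$ is right continuous. Each $u_i$ lies in $D(L)\subset\mathcal F$, so it has a Borel quasi-continuous version $v_i$ on $E'$. If $Y$ is the Hunt process of $\mathcal E$, then $v(Y_t)$ is right continuous as well. By Theorem 3.1, on paths alive at time $T$, the law of $u(X)$ is absolutely continuous with respect to that of $v(Y)$.

Consider the universally measurable event that a path visits $u(B)$ at a finite, nonempty set of times in $]0,T[$. Put $B':=v^{-1}(u(B))$. The points of $B'$ that are not regular for $B'$ form a semipolar set for $Y$, which is exceptional by symmetry [10, Theorem 4.1.3]. The strong Markov property, applied at the first hitting time of $B'$ after each rational time, now shows that the event is null for $v(Y)$. It is therefore null for $u(X)$. □

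**4. Finite entropy and Dirichlet forms.** From now on $m$ is a probability. Let $(\mathcal E,\mathcal F)$ be a *conservative* Dirichlet form on $L^2(m)$, meaning that $1\in\mathcal F$ and $\mathcal E(1)=0$. We fix a compact regular representation, again called $E$, with stationary Hunt process $(X,\mathbb Q)$. Elements of $\mathcal F$ are taken quasi-continuous.

Let $\sigma$ be the symmetric measure off the diagonal of $E\times E$ determined by $\int F\,d\sigma=\mathbb E\sum_{t\le1}F(X_{t-},X_t)$. Let $\mathbb M$ be the Hilbert space of martingale additive functionals of finite energy, with

$$(M\,|\,N):=\mathbb E[M_1N_1]=\mu_{\langle M,N\rangle}(E),\qquad\|M\|^2:=(M\,|\,M).$$

Here $\mu_A$ is the Revuz measure of $A$. Write $u(X_t)-u(X_0)=M_t^u+N_t^u$ for Fukushima's decomposition, and $g\bullet M:=\int g(X_-)\,dM$. We use the following facts. The existence of jump functions is Lemma 3.2 of [4]; the rest is in [10, Sections 5.2–5.6].

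(F1) Each $M\in\mathbb M$ has a jump function $\beta_M\in L^2(\sigma)$, with $\Delta M_t=\beta_M(X_{t-},X_t)$, and $(M\,|\,N)=(M^c\,|\,N^c)+\int\beta_M\beta_N\,d\sigma$. The jump function of $g\bullet M^u$ is $g(x)\bar u(x,y)$.

(F2) $\|M^u\|^2=2\mathcal E(u)$. The functionals $g\bullet M^u$ with $g,u\in b\mathcal F$ span a dense subspace of $\mathbb M$. For $g,u,v\in b\mathcal F$,

$$\int g\,d\mu_{\langle M^u,M^v\rangle}=\mathcal E(gu,v)+\mathcal E(gv,u)-\mathcal E(uv,g).$$

(F3) The continuous parts $M^{u,c}$ obey the Leibniz and chain rules.

(F4) Let $u\in\mathcal F$, and let $A$ be a difference of positive continuous additive functionals with finite Revuz measures. If $\mathcal E(u,g)=\mu_A(g)$ for all $g\in b\mathcal F$, then $N^u=-A$.

DEFINITION 4.1. A functional $M\in\mathbb M$ is a *current* for $\mathcal E$ if $(M\,|\,M^u)=0$ for all $u\in\mathcal F$ and if its jump function $\beta$ satisfies $\beta(y,x)=-\beta(x,y)$ and $|\beta|\le1$, $\sigma$-a.e.

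THEOREM 4.2. *For a stationary Markov semigroup $(P_t)$ on $(E,m)$, the following are equivalent:*

(a) *$\liminf_{t\downarrow0}t^{-1}m(a_t)<\infty$.*

(b) *$H(\mathbf P^1\,|\,\mathbf R^1)<\infty$ for the law $\mathbf R$ of some self-adjoint stationary Markov semigroup on $(E,m)$.*

(c) *There are a conservative Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(m)$ and a current $M$ such that, for all $T$, $\mathbf P^T$ is the law of $X$ under $\mathrm{Exp}(M)_T\mathbb Q$.*

*The pair $(\mathcal E,M)$ is unique, and every such pair occurs. The form $\mathcal E$ is the closure of $\mathcal E^0$, hence the symmetric part of $(P_t)$. The dual semigroup corresponds to $(\mathcal E,-M)$. For $f\in L^2(m)$, we have $u\in D(L)$ and $Lu=f$ if and only if $u\in\mathcal F$ and*

$$(f,g)=-\mathcal E(u,g)+(M\,|\,g\bullet M^u),\qquad g\in b\mathcal F.\tag{4.1}$$

*Finally,*

$$\|M\|^2\le\liminf_{t\downarrow0}t^{-1}m(a_t)\le\sup_{t>0}t^{-1}m(a_t)\le2\|M\|^2.\tag{4.2}$$

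We first construct the semigroup from the pair, and then the pair from the semigroup. A simple estimate will be needed more than once.

LEMMA 4.3. *Let $X$ be a stationary Markov process on $[0,T]$, with marginal $m$, under a law with expectation $\mathbb E'$. Let $W\ge0$ be càdlàg and adapted, with $\mathbb E'[W_tf(X_t)]\le m(f)$ for all $t\le T$ and $f\ge0$. Then every finite increasing additive functional $C$ satisfies*

$$\mathbb E'\int_0^TW_{t-}\,dC_t\le\mathbb E'C_T.$$

PROOF. Let $\delta=T/n$, and write $\mathbb E'[C_\delta\,|\,X_0]=c(X_0)$. By the Markov property,

$$\mathbb E'\sum_{k<n}W_{k\delta}(C_{(k+1)\delta}-C_{k\delta})=\sum_{k<n}\mathbb E'[W_{k\delta}c(X_{k\delta})]\le n\,m(c)=\mathbb E'C_T.$$

Apply Fatou's lemma. □

PROPOSITION 4.4. *Let $M$ be a current for a conservative Dirichlet form $\mathcal E$, and put $Z:=\mathrm{Exp}(M)$.*

(a) *Relation (4.1) defines the generator of a stationary Markov semigroup $(P_t)$. Its dual is obtained from $-M$, and $\mathcal E$ is the closure of $\mathcal E^0$.*

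(b) *$Z$ is a $\mathbb Q$-martingale with $\mathbb E[Z_T\log Z_T]<\infty$, and $\mathbf P^T$ is the law of $X$ under $Z_T\mathbb Q$.*

PROOF. (a) For $u\in\mathcal F$ and $g\in b\mathcal F$, put $B(u,g):=(M\,|\,g\bullet M^u)$, so that

$$|B(u,g)|\le\|M\|\,\|g\|_\infty\sqrt{2\mathcal E(u)}.\tag{4.3}$$

If $u$ is bounded, then $M^{ug}-g\bullet M^u-u\bullet M^g$ is purely discontinuous by (F3), and its jump function $\bar u\bar g$ is symmetric. It is therefore orthogonal to $M$. Hence

$$B(u,g)=-B(g,u),\qquad u,g\in b\mathcal F.\tag{4.4}$$

Next let $\varphi\in C^1(\mathbb R)$ be bounded and nondecreasing, with bounded derivative, and let $\Phi$ be a primitive of $\varphi$. For $u\in\mathcal F$, the functional $M^{\Phi(u)}-\varphi(u)\bullet M^u$ is purely discontinuous, with jump function

$$R(x,y):=\Phi(u(y))-\Phi(u(x))-\varphi(u(x))\bar u(x,y)\ge0.$$

Since $R(x,y)+R(y,x)=\bar u\,\overline{\varphi(u)}$ and $|\beta|\le1$,

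$$|B(u,\varphi(u))|=\Big|\int R\beta\,d\sigma\Big|\le\tfrac12\int\bar u\,\overline{\varphi(u)}\,d\sigma\le\mathcal E(u,\varphi(u)).\tag{4.5}$$

Given $\lambda>0$ and $f\in L^2(m)$, we seek $u\in\mathcal F$ such that

$$\lambda(u,g)+\mathcal E(u,g)-B(u,g)=(f,g),\qquad g\in b\mathcal F.\tag{4.6}$$

By (4.4), the restriction of this problem to any finite-dimensional subspace of $b\mathcal F$ has a solution, which satisfies $\lambda\|u\|_2^2+\mathcal E(u)=(f,u)$. These solutions form a bounded net in $\mathcal F$. By (4.3), any weak cluster point solves (4.6), and it satisfies

$$\lambda\|u\|_2^2+\mathcal E(u)\le(f,u).\tag{4.7}$$

For any solution of (4.6), (4.5) gives $(\lambda u-f,\varphi(u))\le0$. If $f\le c$, choose $\varphi\ge0$ vanishing exactly on $]-\infty,c/\lambda]$. We conclude that $\lambda u\le c$. Thus (4.6) has a unique solution $G_\lambda f$, and $\lambda G_\lambda$ is a Markovian contraction on $L^2(m)$ that fixes the constants. Uniqueness gives the resolvent equation. By (4.4), the adjoint of $G_\lambda$ is the operator built from $-M$.

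Let $f\in b\mathcal F$ and $v:=\lambda G_\lambda f$. Testing with $v-f$ and using (4.4), we get

$$\lambda\|v-f\|_2^2+\mathcal E(v)=\mathcal E(v,f)-B(v,f)\le c_f\,\mathcal E(v)^{1/2},$$

where $c_f$ does not depend on $\lambda$. So $v\to f$ strongly in $L^2(m)$ and weakly in $\mathcal F$ as $\lambda\to\infty$. The Hille–Yosida theorem now produces $(P_t)$, and $D(L)$ is dense in $\mathcal F$.

For bounded $f$, (4.4) gives equality in (4.7). Equality extends to all $f$, since $G_\lambda:L^2(m)\to\mathcal F$ is bounded. Thus $\mathcal E^0=\mathcal E$ on $D(L)$, which proves (a).

(b) As $\beta\ge-1$, $Z$ is a nonnegative local martingale and a multiplicative functional. Let $f\ge0$ be bounded, and put $u:=G_\lambda f\ge0$. By (4.6) and (F4),

$$N_t^u=-\int_0^t(f-\lambda u)(X_s)\,ds-\langle M^u,M\rangle_t.$$

Integration by parts shows that $e^{-\lambda t}Z_tu(X_t)+\int_0^te^{-\lambda s}Z_sf(X_s)\,ds$ is a nonnegative local martingale. Hence, for $m$-a.e. $x$,

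$$\widetilde G_\lambda f(x):=\mathbb E_x\int_0^\infty e^{-\lambda s}Z_sf(X_s)\,ds\le G_\lambda f(x).\tag{4.8}$$

Iterating (4.8) gives $\mathbb E[Z_\tau f(X_\tau)]\le m(f)$, where $\tau$ is an independent sum of $k$ independent exponential times of rate $\lambda$. Take $f$ continuous and $\lambda=k/t$, and let $k\to\infty$. Almost surely neither $X$ nor $Z$ jumps at the fixed time $t$, so Fatou's lemma gives $\mathbb E[Z_tf(X_t)]\le m(f)$. This extends to Borel $f\ge0$. By Lemma 4.3,

$$\mathbb E\int_0^TZ_{t-}\,d[M]_t\le T\|M\|^2.$$

Let $\psi(z):=(1+z)\log(1+z)$. For $z\ge0$ and $x\ge-1$ we have $z^2\psi''(z)\le z$ and

$$\psi(z+zx)-\psi(z)-\psi'(z)zx\le zx^2.$$

By Itô's formula and localization, $\mathbb E\psi(Z_\tau)\le\psi(1)+T\|M\|^2$ for all stopping times $\tau\le T$. So $Z$ is a martingale with $\mathbb E[Z_T\log Z_T]<\infty$.

In particular $\lambda\widetilde G_\lambda1=1$. Applying (4.8) to $f$ and $1-f$, where $0\le f\le1$, gives $\widetilde G_\lambda=G_\lambda$. By uniqueness of Laplace transforms, $P_tf(x)=\mathbb E_x[Z_tf(X_t)]$ a.e., first for continuous and then for bounded Borel $f$. Multiplicativity identifies the finite-dimensional distributions. □

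PROPOSITION 4.5. *Let $(P_t)$ be stationary, with symmetric part $\mathcal E$, and suppose that $\alpha:=\liminf_{t\downarrow0}t^{-1}m(a_t)<\infty$. Then there is a current $M$ with $\|M\|^2\le\alpha$ such that (4.1) holds for every bounded $u\in D(L)$, with $f=Lu$.*

PROOF. Put $\sigma_t(dx,dy):=t^{-1}m(dx)q_t(x,dy)$. This measure is symmetric, $\beta_t$ is antisymmetric, and

$$\int\beta_t^2\,d\sigma_t=t^{-1}m(a_t),\qquad\mathcal E^{(t)}(u,g)=\tfrac12\int\bar u\bar g\,d\sigma_t.$$

For $u,g\in L^2(m)$, define the antisymmetric form

$$B_t(u,g):=\frac1{2t}((P_t-\widehat P_t)u,g)=\int g(x)\bar u(x,y)\beta_t(x,y)\,\sigma_t(dx,dy).$$

Then

$$t^{-1}(P_tu-u,g)=-\mathcal E^{(t)}(u,g)+B_t(u,g).\tag{4.9}$$

Fix a sequence $t_n\downarrow0$ along which $t^{-1}m(a_t)\to\alpha$.

*Step 1. We show that $\mathcal E^{(s)}(f)\to\mathcal E(f)$ as $s\downarrow0$, for every $f\in b\mathcal F$.* For $u,v\in D(L)$, the limit $B_0(u,v):=\lim_{t\downarrow0}B_t(u,v)$ exists, and $-(u,Lv)=\mathcal E^0(u,v)+B_0(u,v)$. If $v$ is bounded, the Cauchy–Schwarz inequality along $(t_n)$ gives

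$$|B_0(u,v)|\le\|v\|_\infty\sqrt{2\alpha\,\mathcal E^0(u)}.$$

Let $u\in D(L)$ be bounded, and take $v=V_su$. Then $-(u,Lv)=\mathcal E^{(s)}(u)$, and $\mathcal E^0(v)\le\mathcal E^{(s)}(u)$ by (2.1). Since $2\mathcal E^0(u,v)\le\mathcal E^0(u)+\mathcal E^0(v)$, we obtain

$$\mathcal E^{(s)}(u)\le\mathcal E^0(u)+2\|u\|_\infty\sqrt{2\alpha\,\mathcal E^0(u)},\qquad s>0.\tag{4.10}$$

Now let $f\in b\mathcal F$. Truncate the functions $f_t$ of Theorem 2.1(a) at $\pm\|f\|_\infty$ and apply $V_t$. By (2.1), this produces $u_k\in D(L)$ with

$$\|u_k\|_\infty\le\|f\|_\infty,\qquad u_k\to f\text{ in }L^2(m),\qquad\mathcal E^0(u_k)\to\mathcal E(f).$$

As $\mathcal E\le\mathcal E^0$, the $u_k$ converge to $f$ in the norm of $\mathcal F$. Passing to the limit in (4.10), we find that

$$\sup_{s>0}\mathcal E^{(s)}(f)\le\mathcal E(f)+2\|f\|_\infty\sqrt{2\alpha\,\mathcal E(f)},\qquad f\in b\mathcal F.$$

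Applied to $f-u_k$, this shows that $\sup_s\mathcal E^{(s)}(f-u_k)\to0$. Since $\mathcal E^{(s)}(u_k)\to\mathcal E^0(u_k)$ as $s\downarrow0$, the claim follows from the triangle inequality.

*Step 2. Construction of $M$.* Let $\mathcal I$ be the space of finite sums $\Psi(x,y)=\sum_ig_i(x)\bar u_i(x,y)$ with $g_i,u_i\in b\mathcal F$, and put $M^\Psi:=\sum_ig_i\bullet M^{u_i}$. The symmetry of $\sigma_t$ gives

$$\int g(x)\bar u\bar v\,d\sigma_t=\mathcal E^{(t)}(gu,v)+\mathcal E^{(t)}(gv,u)-\mathcal E^{(t)}(uv,g).$$

By Step 1 and (F2),

$$\lim_{t\downarrow0}\int\Psi\Psi'\,d\sigma_t=(M^\Psi\,|\,M^{\Psi'}),\qquad\Psi,\Psi'\in\mathcal I.\tag{4.11}$$

In particular, $M^\Psi$ does not depend on the representation of $\Psi$.

Let $\mathrm{LIM}$ be a Banach limit. By (4.11), the linear functional $\Psi\mapsto\mathrm{LIM}_n\int\Psi\beta_{t_n}d\sigma_{t_n}$ is bounded in absolute value by $\sqrt\alpha\,\|M^\Psi\|$. So there is $M\in\mathbb M$ with $\|M\|^2\le\alpha$ and

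$$(M\,|\,M^\Psi)=\mathrm{LIM}_n\int\Psi\beta_{t_n}\,d\sigma_{t_n},\qquad\Psi\in\mathcal I.\tag{4.12}$$

Since $B_t(u,1)=0$, we have $(M\,|\,M^u)=0$ for $u\in b\mathcal F$, and hence for $u\in\mathcal F$. For bounded $u\in D(L)$, (4.1) follows from (4.9), Step 1 and (4.12).

*Step 3. The jumps of $M$.* Let $\mathcal A:=\mathcal F\cap C(E)$, and take $u\in\mathcal A$ and $w\in\mathcal A\otimes\mathcal A$. For $v\in\mathcal A$ we have the identities

$$v(y)\bar u=\overline{uv}-u(x)\bar v,\qquad\bar u\bar v=\overline{uv}-u(x)\bar v-v(x)\bar u.$$

The first writes $w\bar u^2$ as a sum of terms $g(x)\bar u\bar v$. The second, together with (F3), then shows that $w\bar u^2\in\mathcal I$ and that $M^{w\bar u^2}$ is purely discontinuous, with jump function $w\bar u^2$. The same applies to $w\bar u^4$. Writing $\beta:=\beta_M$, we deduce from (4.11) and (4.12) that

$$\int w\bar u^4\,d\sigma=\lim_n\int w\bar u^4\,d\sigma_{t_n},\qquad\int w\bar u^4\beta\,d\sigma=\mathrm{LIM}_n\int w\bar u^4\beta_{t_n}\,d\sigma_{t_n}.$$

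Hence $|\int w\bar u^4\beta\,d\sigma|\le\int w\bar u^4\,d\sigma$ when $w\ge0$, and $\int w\bar u^4\beta\,d\sigma=0$ when $w$ is symmetric. By uniform approximation, both statements extend to $w\in C(E\times E)$. So $\beta$ is antisymmetric and bounded by 1, $\sigma$-a.e. on $\{\bar u\ne0\}$. Countably many $u\in\mathcal A$ separate the points of $E$, and therefore $M$ is a current. □

PROOF OF THEOREM 4.2. Assume (a), and take $M$ from Proposition 4.5. For bounded $f$, the function $(\lambda-L)^{-1}f$ is bounded and solves (4.6). By uniqueness, $(P_t)$ is the semigroup of Proposition 4.4. This proves (c). Proposition 4.4 also shows that (c) implies (b).

Assume (b), and let $\rho_t$ be the kernels of $\mathbf R$. Restriction to the skeleton and the chain rule for relative entropy give

$$n\int H\big(p_{1/n}(x,\cdot)\,|\,\rho_{1/n}(x,\cdot)\big)\,m(dx)\le H(\mathbf P^1\,|\,\mathbf R^1).\tag{4.13}$$

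By reversal, the same bound holds with $\widehat p$ in place of $p$. By (1.5) and the triangle inequality, $n\,m(a_{1/n})\le4H(\mathbf P^1\,|\,\mathbf R^1)$. This proves (a).

Proposition 4.4 shows that every pair occurs, and gives the assertions about $\mathcal E$, $L$ and the dual. In particular $(P_t)$ determines $\mathcal E$. By (4.1) it determines $(M\,|\,g\bullet M^u)$ for $g\in b\mathcal F$ and $u\in D(L)$. Since $D(L)$ is dense in $\mathcal F$, (F2) shows that it determines $M$.

The first inequality in (4.2) is contained in Proposition 4.5. For the last, put $\widehat Z:=\mathrm{Exp}(-M)$ and observe that

$$1\ge Z_t\widehat Z_t=e^{-\langle M^c\rangle_t}\prod_{s\le t}(1-(\Delta M_s)^2)\ge1-[M]_t.$$

The Hellinger distance decreases on passing from the path to $(X_0,X_t)$. So, by (1.5),

$$m(a_t)\le2\,\mathbb E\big[1-(Z_t\widehat Z_t)^{1/2}\big]\le2\,\mathbb E[M]_t=2t\|M\|^2.\qquad\square$$

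We conclude with the entropy production of an arbitrary stationary Markov process.

THEOREM 4.6. *Let $(P_t)$ be a stationary Markov semigroup, and let $T>0$. If the conditions of Theorem 4.2 fail, then $H(\mathbf P^T\,|\,\widehat{\mathbf P}^T)=\infty$. If they hold, and $\beta$ is the jump function of the current $M$, then*

$$\frac1TH(\mathbf P^T\,|\,\widehat{\mathbf P}^T)=2\|M^c\|^2+\int\beta\log\frac{1+\beta}{1-\beta}\,d\sigma\ \in[0,\infty],\tag{4.14}$$

*the integrand being $+\infty$ where $|\beta|=1$. Thus the stationary Markov semigroups of finite entropy production correspond bijectively to the pairs $(\mathcal E,M)$ for which this integral converges.*

PROOF. As in (4.13), the chain rule and (1.5) give $n\,m(a_{T/n})\le H(\mathbf P^T\,|\,\widehat{\mathbf P}^T)$. This proves the first assertion. Now let the conditions hold, and put $Z=\mathrm{Exp}(M)$ and $\widehat Z=\mathrm{Exp}(-M)$.

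Suppose first that $\sigma(|\beta|=1)>0$. Jumps with $|\beta|=1$ occur at a finite rate, since $\beta\in L^2(\sigma)$. By antisymmetry, those with $\beta=1$ occur at a positive rate. So, with positive $\mathbb Q$-probability, some fixed rational subinterval of $]0,T]$ contains a jump with $\beta=1$ and none with $\beta=-1$. By stationarity we may take it to be $]0,t]$. On this event $Z_t>0=\widehat Z_t$. Hence $\mathbf P^T$ is not absolutely continuous with respect to $\widehat{\mathbf P}^T$, and both sides of (4.14) are infinite.

Suppose next that $|\beta|<1$, $\sigma$-a.e., so that $Z$ and $\widehat Z$ are strictly positive. Put $\mathbb P:=Z_T\mathbb Q$ and $l(x):=\log\frac{1+x}{1-x}$. On $[0,T]$, the process $V:=\widehat Z/Z$ is a $\mathbb P$-martingale, and $N:=\int dV/V_-$ is a $\mathbb P$-local martingale. By Itô's formula, $-\log V=-N+C$, where

$$C_t:=2\langle M^c\rangle_t+\sum_{s\le t}\big(e^{-l(\Delta M_s)}-1+l(\Delta M_s)\big)$$

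is a finite increasing additive functional.

Let $\chi(v):=v-1-\log v$, which is convex and nonnegative. If $(\tau_k)$ localizes $N$, then $\mathbb E_{\mathbb P}\chi(V_{T\wedge\tau_k})=\mathbb E_{\mathbb P}C_{T\wedge\tau_k}$. By Jensen's inequality and Fatou's lemma, the left side tends to $\mathbb E_{\mathbb P}\chi(V_T)$. Therefore

$$H(\mathbf P^T\,|\,\widehat{\mathbf P}^T)=\mathbb E_{\mathbb P}C_T.$$

Define $dC':=(1+\Delta M)\,dC$, so that $Z\,dC=Z_-\,dC'$. Apply Lemma 4.3 first to $\mathbb Q$ and $Z$, and then to $\mathbb P$ and $1/Z$. We get

$$\mathbb E_{\mathbb P}C_T=\mathbb E\int_0^TZ_{t-}\,dC'_t\le\mathbb EC'_T=\mathbb E_{\mathbb P}\int_0^TZ_{t-}^{-1}\,dC_t\le\mathbb E_{\mathbb P}C_T.$$

Consequently,

$$H(\mathbf P^T\,|\,\widehat{\mathbf P}^T)=\mathbb EC'_T=T\Big(2\|M^c\|^2+\int\big[(1+\beta)l(\beta)-2\beta\big]\,d\sigma\Big).$$

The integrand is nonnegative, and its average with its transpose is $\beta\,l(\beta)$. Since $\sigma$ is symmetric, (4.14) follows. □
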